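\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Jb}{\mathbf J}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\On}{\Omega_{\rm n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp transition for every conductivity ratio]
{A superconductor surrounded by a normal conductor has a sharp transition for every conductivity ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
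\subjclass[2020]{Primary 35Q56, Secondary 35P15, 81Q10, 82D55}
\keywords{Ginzburg--Landau functional, proximity effect, third critical field, strong diamagnetism}

\begin{document}

\begin{abstract}
We study the Ginzburg--Landau model of a superconducting cylinder embedded in a normal metal. For every conductivity ratio $m>0$, every smooth cross section and all large values of the Ginzburg--Landau parameter, we prove that superconducting minimizers, superconducting critical points and the instability of the normal state all disappear at a single value of the applied field. Fournais and Kachmar had obtained this for large $m$. For minimizers our result is uniform in the parameters of the normal metal, and we show that for critical points it cannot be. We also disprove a conjecture of Kachmar on the associated model operator: the curvature coefficient in the critical field changes sign exactly once, at a ratio $m_*>1$, and for $1<m<m_*$ superconductivity nucleates where the curvature is smallest.
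\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A sufficiently strong magnetic field destroys superconductivity. In a type~II sample the bulk becomes normal at a field $H_{C_2}$, while a sheath along the surface may survive up to a higher field $H_{C_3}$. The latter can be defined through minimizers of the Ginzburg--Landau energy, through its critical points, or through the linear stability of the normal state. If these definitions disagree, the sample may show hysteresis. Superconductivity could also vanish and reappear several times as the field grows, as it does in the Little--Parks effect (see \cite{FP}).

For smooth samples in vacuum with a large Ginzburg--Landau parameter, Fournais and Helffer ruled out both phenomena \cite{FH06,FH07,FH10}. Their proof rests on the monotonicity of the lowest magnetic Neumann eigenvalue at large fields. In the disc this monotonicity is now known at all fields \cite{LS}.

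When the sample touches a normal metal, Cooper pairs leak through the interface and the surface sheath is weakened or suppressed. Let $\Omega\subset\R^2$ be the cross section of the superconductor and $\On=\Ot\setminus\overline\Omega$ that of the metal. With $\nabla_{\Ab}=\nabla-i\Ab$, the energy of a configuration $(\psi,\Ab)\in H^1(\Ot;\mathbb C)\times H^1(\Ot;\R^2)$ is (see \cite{CDG,Gi,FK})
\begin{equation}\label{GL}
\cG(\psi,\Ab)=\int_{\Ot}\Big(w|\nabla_{\kappa H\Ab}\psi|^2+\kappa^2V|\psi|^2+\frac{\kappa^2}2\mathbf 1_\Omega|\psi|^4+(\kappa H)^2|\curl\Ab-1|^2\Big)dx,
\end{equation}
where
\[
w=1,\quad V=-1\quad\text{in }\Omega,\qquad\qquad w=\frac1m,\quad V=a\quad\text{in }\On.
\]
Here $\kappa>0$ is the Ginzburg--Landau parameter, $H>0$ the applied field, $a>0$ a temperature dependent constant of the metal, and $m>0$ the conductivity ratio.

\textbf{Throughout, $\Omega$ and $\Ot$ are non-empty, bounded, smooth open sets with $\overline\Omega\subset\Ot$, and $\Ot$ is simply connected.} Unless stated otherwise, $\Omega$ may be disconnected and may have holes.

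Let $\Fb$ be the divergence free vector field tangent to $\partial\Ot$ with $\curl\Fb=1$. A configuration is \emph{trivial} if it is gauge equivalent to the normal state $(0,\Fb)$. Let $\mu^{(1)}(\kappa,H)$ be the lowest eigenvalue in $L^2(\Ot)$ of the form
\[
H^1(\Ot)\ni u\mapsto\int_{\Ot}\big(w|\nabla_{\kappa H\Fb}u|^2+\kappa^2V|u|^2\big)dx .
\]
As in \cite{FK}, we consider three sets, each depending on $(a,m,\kappa)$:
\begin{align*}
\cN^{\rm sc}&=\{H>0:\cG\text{ has a non-trivial critical point}\},\\
\cN&=\{H>0:\cG\text{ has a non-trivial minimizer}\},\\
\cN^{\rm loc}&=\{H>0:\mu^{(1)}(\kappa,H)<0\}.
\end{align*}
Minimizers exist, and their energy is negative when $\mu^{(1)}<0$. Hence $\cN^{\rm loc}\subset\cN\subset\cN^{\rm sc}$.

Fournais and Kachmar \cite[Theorem~1.1]{FK} proved that the three sets coincide when $m>1$ and $\kappa\ge\kappa_0(a,m)$. They left open the case $m\le1$ \cite[Remark~1.4]{FK}, in which there is no surface superconductivity \cite{GJ,Ka}. Our first theorem covers all $m$, with a threshold that depends on the geometry alone.

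\begin{thm}\label{thm-sets}
There is $\kappa_0>0$, depending only on $\Omega$ and $\Ot$, such that for all $\kappa\ge\kappa_0$, $a>0$ and $m>0$,
\[
\cN=\cN^{\rm loc}.
\]
If moreover $m\ge\kappa^{-2}$, then $\cN^{\rm sc}=\cN=\cN^{\rm loc}$.
\end{thm}

Each of the three sets defines an upper critical field, its supremum, and a lower critical field, the infimum of its complement in $\R_+$. In \cite[Theorems~1.5 and~3.5]{FK} the six fields are shown to agree if $m$ exceeds a constant $m_*(a)$, discussed below, with a further condition on $m$ when $\Omega$ is a disc. Neither condition is needed. In the next statement $\alpha_0(a,m)\in(\frac12,1]$ is the constant of \cite{Ka}, recalled in Section~\ref{sec-alpha}.

\begin{thm}\label{thm-sharp}
There are $\kappa_0$ and $C$, depending only on $\Omega$ and $\Ot$, such that for all $\kappa\ge\kappa_0$, $a>0$ and $m>0$ the equation $\mu^{(1)}(\kappa,H)=0$ has exactly one positive solution $H_{C_3}=H_{C_3}(a,m;\kappa)$. Moreover
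\[
\cN^{\rm loc}=(0,H_{C_3}),\qquad \Big|H_{C_3}-\frac{\kappa}{\alpha_0(a,m)}\Big|\le C\sqrt\kappa .
\]
\end{thm}

\begin{corol}\label{cor-main}
For all $a>0$, $m>0$ and $\kappa\ge\max(\kappa_0,m^{-1/2})$,
\[
\cN^{\rm sc}=\cN=\cN^{\rm loc}=(0,H_{C_3}).
\]
In particular, the six critical fields are equal.
\end{corol}

\begin{rem}
For $\cN^{\rm sc}$, some dependence of the threshold on $m$ is unavoidable. For fixed $a$ and $\kappa$, superconducting local minimizers persist up to arbitrarily high fields as $m\to0$ (Proposition~\ref{prop-hyst}), whereas $H_{C_3}$ stays bounded. We do not claim that the power $m^{-1/2}$ is optimal.
\end{rem}

The constant $m_*(a)\ge1$ is defined through a family of operators on the line. It is the smallest number beyond which their lowest band function has a unique, positive, non-degenerate minimum point, and two associated constants satisfy $b_1>0$ and $C_1<0$ (see Section~\ref{sec-mstar}). For $m>m_*$ the critical field contains a term proportional to the \emph{maximal} curvature of $\partial\Omega$, with coefficient $\mathcal C_1=-C_1/b_1>0$. Kachmar \cite{Ka} conjectured that $m_*(a)=1$ for all $a$; see \cite[Section~3.1]{FK}. This is false for every $a$, and only the sign of $C_1$ fails.

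\begin{thm}\label{thm-mstar}
Let $a>0$. For every $m>1$ the band function has a unique minimum point, this point is positive and non-degenerate, and $b_1>0$. However,
\[
1+\max\Big(\frac14,\frac a{12}\Big)<m_*(a)<3(1+a),
\]
and $\mathcal C_1(a,m)$ is negative for $1<m<m_*$, zero for $m=m_*$, and positive for $m>m_*$.
\end{thm}

Our last theorem describes $H_{C_3}$ beyond the leading order. We write $k$ for the curvature of $\partial\Omega$, counted positively for a disc.

\begin{thm}\label{thm-asym}
Fix $a>0$ and $m>0$, and let $\kappa\to\infty$.
\begin{enumerate}
\item If $m>1$, then
\[
H_{C_3}=\frac\kappa{\alpha_0}+\alpha_0^{-3/2}\max_{\partial\Omega}\,(\mathcal C_1k)+o(1).
\]
The normalized eigenfunctions of $\mu^{(1)}(\kappa,H_{C_3})$ concentrate in $L^2$ at the points of maximal curvature if $m>m_*$, and at the points of minimal curvature if $1<m<m_*$.
\item If $m\le1$ and $\Omega$ is simply connected, then $H_{C_3}<\kappa$ for large $\kappa$, and
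\[
\kappa^{-2}\log(\kappa-H_{C_3})\longrightarrow-2\max\phi_\Omega,
\]
where $-\Delta\phi_\Omega=1$ in $\Omega$ and $\phi_\Omega=0$ on $\partial\Omega$.
\end{enumerate}
\end{thm}

For $m>m_*$, assertion (1) is known \cite{Ka,FK}. An analogous switch from maximal to minimal curvature was discovered for the Robin magnetic Laplacian by Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}.

Two ideas account for the improvement on \cite{FK}. For Theorem~\ref{thm-sets} we do not try to localize $\psi$ near the interface. We use instead an approximate form of Abrikosov's relation \cite{Ab} between the induced field and $|\psi|^2$. For Theorem~\ref{thm-sharp} we start from the difference quotient method of \cite{FH07}, but we do not use localization by curvature. We bound the current around each component of $\partial\Omega$ by inserting one flux quantum. The isoperimetric inequality then shows that this current is too weak to spoil monotonicity, whatever the shape of $\Omega$.

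Section~\ref{sec-sets} contains the proof of Theorem~\ref{thm-sets}, and Section~\ref{sec-mono} that of Theorem~\ref{thm-sharp}. Theorems~\ref{thm-mstar} and~\ref{thm-asym} are proved in Sections~\ref{sec-mstar} and~\ref{sec-asym}. The appendix treats the limit $m\to0$.

\section{Proof of Theorem~\ref{thm-sets}}\label{sec-sets}

In this section and the next, all constants and all $O$ and $o$ terms depend only on $\Omega$ and $\Ot$. In particular they are uniform in $a$ and $m$. An unmarked norm is an $L^2$ norm.

\subsection{The threshold eigenvalue}
For $B>0$ and $u\in H^1(\Ot)$, put
\[
q_B(u)=\int_{\Ot}w|\nabla_{B\Fb}u|^2,\qquad n(u)=\int_\Omega|u|^2-a\int_{\On}|u|^2,\qquad \lambda(B)=\inf_{n(u)=1}q_B(u).
\]
Then $q_B(u)\ge\lambda(B)n(u)$ for all $u$, whatever the sign of $n(u)$.

On a bounded smooth domain, the lowest Neumann eigenvalue of $-\nabla_{B\Fb}^2$ is positive and equals $(\Theta_0+o(1))B$ as $B\to\infty$, where $\Theta_0\in(\frac12,1)$ is the de~Gennes constant \cite{HM,FH10}. Applying this to the components of $\Omega$ and $\On$ gives
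\begin{equation}\label{neumann}
q_B(u)\ge\theta(B)B\int_{\Ot}w|u|^2,\qquad\theta(B)>0,\qquad\lim_{B\to\infty}\theta(B)=\Theta_0,
\end{equation}
with $\theta$ independent of $a$ and $m$. By compactness, the infimum $\lambda(B)>0$ is attained. We call a minimizer with $n(u)=1$ a \emph{ground state}. It follows that
\begin{equation}\label{sign}
\operatorname{sign}\mu^{(1)}(\kappa,H)=\operatorname{sign}\big(\lambda(\kappa H)-\kappa^2\big).
\end{equation}

For $\cA\in H^1(\Ot;\R^2)$ let $D_\cA=(\partial_1-i\cA_1)+i(\partial_2-i\cA_2)$. Integration by parts gives the classical identity
\begin{equation}\label{bogo}
\|\nabla_\cA v\|^2=\|D_\cA v\|^2+\int(\curl\cA)|v|^2,\qquad v\in H^1_0(\Ot).
\end{equation}
In the symmetric gauge centred at $x_0\in\Omega$, the corresponding operator $D_\cA$ annihilates $e^{-B|x-x_0|^2/4}$. Multiplying this Gaussian by a fixed cut-off in $C_0^\infty(\Omega)$, equal to $1$ near $x_0$, we obtain
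\begin{equation}\label{upper}
\lambda(B)\le B+Ce^{-cB}\qquad\text{for all }B>0.
\end{equation}

\subsection{Estimates on critical points}
Let $(\psi,\Ab)$ be a critical point of $\cG$. We choose the gauge in which $\Ab$ is divergence free and tangent to $\partial\Ot$, and set
\[
B=\kappa H,\quad\cA=B\Ab,\quad\mathbf a=\cA-B\Fb,\quad h=\curl\mathbf a,\quad\Jb=w\operatorname{Im}(\overline\psi\,\nabla_\cA\psi).
\]
Since $\Ot$ is simply connected, $\|\mathbf a\|_{H^1}\le C\|h\|$.

The equation for $\Ab$ reads
\begin{equation}\label{maxwell}
\int_{\Ot}h\curl\bb=\int_{\Ot}\Jb\cdot\bb\qquad\text{for all }\bb\in H^1(\Ot;\R^2).
\end{equation}
After extending $h$ and $\Jb$ by zero, we thus have $\nabla h=(-J_2,J_1)$ on all of $\R^2$. The Sobolev inequality $\|g\|\le C\|\nabla g\|_{L^1}$ on $W^{1,1}(\R^2)$ yields
\begin{equation}\label{sobolev}
\|h\|\le C\|\Jb\|_{L^1}.
\end{equation}

Testing the equation for $\psi$ with $(|\psi|-1)_+\psi/|\psi|$ gives the standard bound $|\psi|\le1$. Testing it with $g^2\psi$, for a real Lipschitz function $g$, gives
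\begin{equation}\label{loc}
\int w|\nabla_\cA(g\psi)|^2+\kappa^2\int\big(V+\mathbf 1_\Omega|\psi|^2\big)g^2|\psi|^2=\int w|\nabla g|^2|\psi|^2 .
\end{equation}
We shall use the quantities
\[
X=\|\psi\|_{L^4(\Omega)}^2,\qquad E_{\rm n}=\int_{\On}w|\nabla_\cA\psi|^2,\qquad M_{\rm n}=\int_{\On}w|\psi|^2 .
\]
Note that $X\le C$ and $\|\psi\|^2_{L^2(\Omega)}\le CX$. If $X=0$, then $\psi=0$ by \eqref{loc} with $g=1$, and $h=0$ by \eqref{sobolev}. So $X>0$ for a non-trivial critical point.

\begin{lem}\label{lem-basic}
Let $\kappa\ge1$, $\chi=\min\big(1,\kappa\dist(\cdot,\R^2\setminus\Omega)\big)$ and $\Sigma=\Omega\cap\{\chi<1\}$. Then
\begin{gather}
E_{\rm n}\le C\kappa^{3/2}X,\qquad\|\nabla_\cA(\chi\psi)\|^2\le\kappa^2\|\chi\psi\|^2+C\kappa^{3/2}X,\label{basic1}\\
\|\Jb\|_{L^1(\Omega)}\le C\kappa X,\qquad\|\Jb\|_{L^1(\Sigma)}\le C\kappa^{3/4}X.\label{basic2}
\end{gather}
\end{lem}

\begin{proof}
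As $|\Sigma|\le C/\kappa$, we have $\int_\Sigma|\psi|^2\le C\kappa^{-1/2}X$. The choices $g=1-\chi$ and $g=\chi$ in \eqref{loc} give \eqref{basic1}. The choice $g=1$ gives $\|\nabla_\cA\psi\|_{L^2(\Omega)}^2\le C\kappa^2X$, and \eqref{basic2} follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma controls $\psi$ in the metal without any help from $a$ or $m$.

\begin{lem}\label{lem-coerc}
There is $\rho_0>0$ such that, if $\rho:=B^{-1/2}+\|h\|/B\le\rho_0$, then $M_{\rm n}\le C\rho^2E_{\rm n}$.
\end{lem}

\begin{proof}
Let $v\in H_0^1(\On)$. The Gagliardo--Nirenberg and diamagnetic inequalities give $\|v\|_{L^4}^2\le C\|v\|\,\|\nabla_\cA v\|$. By \eqref{bogo},
\[
B\|v\|^2\le\|\nabla_\cA v\|^2+C\|h\|\,\|v\|\,\|\nabla_\cA v\|,
\]
and hence $\|v\|\le C\rho\|\nabla_\cA v\|$.

For small $\ell>0$ let $g=\min(1,\dist(\cdot,\partial\On)/\ell)$. Compare $|\psi|$ at depths $t\in(0,\ell)$ and $t+\ell$ along each normal to $\partial\On$, and then apply the previous bound to $v=g\psi$. With all norms taken over $\On$, this gives
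\[
\|\psi\|\le C\|g\psi\|+C\ell\,\big\|\nabla|\psi|\big\|\le C'(\rho+\ell)\|\nabla_\cA\psi\|+C'\frac\rho\ell\|\psi\| .
\]
Choose $\ell=2C'\rho$, which is allowed if $\rho_0$ is small. Since $w$ is constant on $\On$, the lemma follows.
\end{proof}

\subsection{Critical points above the linear threshold}

\begin{prop}\label{prop-rigid}
If $\kappa$ is large enough and $\lambda(B)\ge\kappa^2$, then every critical point with $\|h\|\le\frac12\rho_0B$ is trivial.
\end{prop}

\begin{proof}
Suppose that $X>0$. By \eqref{upper},
\begin{equation}\label{Blarge}
B\ge\kappa^2-C\ge\kappa^2/2 .
\end{equation}

\emph{Step 1: a first bound on $h$.} Lemma~\ref{lem-coerc} applies, and
\[
\|\Jb\|_{L^1(\On)}\le(M_{\rm n}E_{\rm n})^{1/2}\le C\rho E_{\rm n}\le C\big(\kappa^{1/2}+\kappa^{-1/2}\|h\|\big)X .
\]
Insert this and \eqref{basic2} in \eqref{sobolev}. Since $X\le C$, the term containing $\|h\|$ can be absorbed, and we get $\|h\|\le C\kappa$. Thus $\rho\le C/\kappa$, and
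\begin{equation}\label{ext}
\|\Jb\|_{L^1(\On)}\le C\kappa^{1/2}X,\qquad M_{\rm n}\le C\kappa^{-1/2}.
\end{equation}

\emph{Step 2: an improved bound on $h$.} Let $v=\chi\psi$. By \eqref{bogo}, \eqref{basic1} and \eqref{Blarge},
\[
\|D_\cA v\|^2\le(\kappa^2-B)\|v\|^2+C\kappa^{3/2}X+\|h\|X\le C\kappa^{3/2}X .
\]
Since $\operatorname{Im}(\overline v\,\nabla_\cA v)=\chi^2\Jb$ and $\nabla h=(-J_2,J_1)$, we have
\[
\overline v\,D_\cA v=\tfrac12(\partial_1+i\partial_2)|v|^2+\chi^2(\partial_1+i\partial_2)h .
\]
Consequently $|\nabla(h+\frac12|v|^2)|\le|v|\,|D_\cA v|+(1-\chi^2)|\Jb|$ on $\R^2$. The Sobolev inequality for $h+\frac12|v|^2$, together with \eqref{basic2} and \eqref{ext}, gives
\begin{equation}\label{improved}
\|h\|\le\tfrac12X+C\|v\|\,\|D_\cA v\|+C\|\Jb\|_{L^1(\Sigma\cup\On)}\le C\kappa^{3/4}X .
\end{equation}

\emph{Step 3: conclusion.} The Gagliardo--Nirenberg inequality for $|\psi|$ on $\On$ gives
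\[
\|\sqrt w\,\psi\|_{L^{5/2}(\On)}^2\le CM_{\rm n}^{4/5}(M_{\rm n}+E_{\rm n})^{1/5}\le C\kappa^{-2/5+3/10}\le C .
\]
The corresponding norm on $\Omega$ is bounded because $|\psi|\le1$. By H\"older's inequality, $\int w|\mathbf a|^2|\psi|^2\le C\|\mathbf a\|_{L^{10}}^2\le C\|h\|^2$.

Now expand $\nabla_{B\Fb}\psi=\nabla_\cA\psi+i\mathbf a\psi$, and use \eqref{loc} with $g=1$ and \eqref{maxwell} with $\bb=\mathbf a$. In view of \eqref{improved},
\[
0\le q_B(\psi)-\kappa^2n(\psi)=-\kappa^2X^2+2\|h\|^2+\int w|\mathbf a|^2|\psi|^2\le\big(-\kappa^2+C\kappa^{3/2}\big)X^2 .
\]
This is impossible for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sets}]
Let $H\notin\cN^{\rm loc}$. Then $\lambda(B)\ge\kappa^2$ by \eqref{sign}, and \eqref{Blarge} holds. A minimizer has $\cG\le0$, so $\|h\|^2\le\kappa^2|\Omega|/2$. If $m\ge\kappa^{-2}$, any critical point has $M_{\rm n}\le C\kappa^2$, so \eqref{sobolev} and Lemma~\ref{lem-basic} give
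\[
\|h\|\le C\kappa+C(M_{\rm n}E_{\rm n})^{1/2}\le C\kappa^{7/4}.
\]
In both cases $\|h\|\le\frac12\rho_0B$ for large $\kappa$, and Proposition~\ref{prop-rigid} applies.
\end{proof}

\section{Monotonicity of the threshold eigenvalue}\label{sec-mono}

\subsection{The model operator and the constant $\alpha_0$}\label{sec-alpha}
On the line, let $(w,V)=(1,-1)$ for $t>0$ and $(w,V)=(1/m,a)$ for $t<0$. For $f\in H^1(\R)$ with $tf\in L^2(\R)$, put
\[
\mathfrak q_\xi(f)=\int_\R w\big(|f'|^2+(t-\xi)^2|f|^2\big)dt,\qquad\mathfrak n(f)=-\int_\R V|f|^2dt .
\]
Let $\mu(\alpha,\xi)$ be the lowest eigenvalue of $\mathfrak q_\xi-\alpha\mathfrak n$ in $L^2(\R)$. As a function of $\alpha>0$ it vanishes only at
\[
\alpha(\xi)=\inf_{\mathfrak n(f)=1}\mathfrak q_\xi(f),\qquad\text{and we set}\qquad\alpha_0=\alpha_0(a,m)=\inf_{\xi\in\R}\alpha(\xi).
\]
Equivalently, $\alpha_0$ is the positive zero of the concave function $\inf_\xi\mu(\cdot,\xi)$. By \cite{Ka} (see \cite[Theorem~3.1]{FK}),
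\begin{equation}\label{alpha0}
\alpha_0=1\quad\text{if }m\le1,\qquad\qquad\Theta_0<\alpha_0<1\quad\text{if }m>1 .
\end{equation}

We also need the lowest Neumann eigenvalue $\mu^N(\xi)$ of $-\partial_t^2+(t-\xi)^2$ on $\R_+$. It satisfies \cite{DH,FH10}
\begin{equation}\label{dG}
\inf\mu^N=\Theta_0,\qquad\mu^N(\xi)\ge1\ \text{ for }\xi\le0,\qquad\lim_{\xi\to+\infty}\mu^N(\xi)=1 .
\end{equation}

\subsection{Statement of the result}

\begin{thm}\label{thm-mono}
Let $0<c_0<\Theta_0-\frac12$. There is $B_0$, depending only on $c_0$, $\Omega$ and $\Ot$, such that for all $a>0$ and $m>0$ the function $\lambda$ is locally Lipschitz on $[B_0,\infty)$ and satisfies $\lambda'\ge c_0$ almost everywhere there.
\end{thm}

We shall use coordinates near the interface. Let $\Gamma_j$ be the components of $\partial\Omega$ and $L_j$ their lengths. In a tubular neighbourhood of $\Gamma_j$, let $s\in\R/L_j\mathbb Z$ be the arc length, with $\Omega$ on the left, and let $t$ be the signed distance to $\Gamma_j$, positive in $\Omega$. The area element is $(1-k(s)t)\,ds\,dt$. The vector field
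\[
\Ab_0=\big(-t+\tfrac12k(s)t^2\big)\nabla s
\]
has curl $1$ and vanishes on $\Gamma_j$. Hence, for a smooth single-valued function $\varphi_j$,
\begin{equation}\label{gauge}
\Fb=\Ab_0+\frac{\Phi_j}{L_j}\nabla s+\nabla\varphi_j,\qquad\Phi_j=\oint_{\Gamma_j}\Fb\cdot dx .
\end{equation}
By Stokes' formula, $|\Phi_j|$ is the area enclosed by $\Gamma_j$. The isoperimetric inequality therefore reads
\begin{equation}\label{iso}
0<4\pi|\Phi_j|\le L_j^2 .
\end{equation}
We fix cut-offs $0\le\chi_j\le1$, equal to $1$ near $\Gamma_j$, with disjoint supports in these neighbourhoods. Finally, we write $d(x)=\dist(x,\partial\Omega)$.

\subsection{Uniform estimates on $\lambda(B)$ and on ground states}
For fixed $a$ and $m$, the leading term below is due to Kachmar \cite{Ka}. We need a uniform remainder, which we obtain by the localization method of \cite{HM}.

\begin{lem}\label{lem-lead}
For large $B$, we have $|\lambda(B)-\alpha_0B|\le CB^{3/4}$.
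\end{lem}

\begin{proof}
For compactly supported $v\in H^1(\R^2)$, consider the flat forms
\[
q_B^0(v)=\iint w(t)\big(|\partial_tv|^2+|(\partial_s+iBt)v|^2\big)ds\,dt,\qquad n^0(v)=-\iint V(t)|v|^2ds\,dt .
\]
Scaling and Fourier transformation in $s$ show that $\inf_{n^0(v)=1}q_B^0(v)=\alpha_0B$ and that $q_B^0(v)\ge\Theta_0B\iint w|v|^2$.

Put $\ell=B^{-3/8}$. Let $u$ be supported within distance $O(\ell)$ of a point of $\partial\Omega$. There $\Fb$ is gauge equivalent to $\Ab_0$. Let $v$ be the function $u$ written in this gauge and in the coordinates $(s,t)$. The metric differs from the flat one by $O(\ell)$, and the potential $B\Ab_0$ differs from $-Bt\nabla s$ by $O(B\ell^2)$. As $\iint w|v|^2\le Cq_B^0(v)/B$, we get
\[
q_B(u)=\big(1+O(\ell+\sqrt B\ell^2)\big)q_B^0(v)=\big(1+O(B^{-1/4})\big)q_B^0(v).
\]
On each side of the interface, the masses of $u$ and $v$ agree up to a factor $1+O(\ell)$.

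We claim that if $0\le\Lambda\le B$ and the inequality $q\ge\Lambda n$ holds in one of the two settings, curved or flat, then $(1+CB^{-1/4})q\ge\Lambda n$ holds in the other.

Suppose it holds in the flat setting, and let $n(u)>0$. Take a partition $\sum g_i^2=1$ subordinate to discs of radius $\ell$, with $\sum|\nabla g_i|^2\le C\ell^{-2}$. Each piece $u_i=g_iu$ satisfies
\[
\Lambda n(u_i)\le q_B(u_i)+CB^{-1/4}\Big(q_B(u_i)+B\int|V|\,|u_i|^2\Big).
\]
For discs meeting the interface this follows from the comparison above. For discs in $\Omega$ it follows from \eqref{bogo} and $\Lambda\le B$. For the other discs $n(u_i)\le0$. Now sum over $i$. The IMS formula and \eqref{neumann} give
\[
\sum q_B(u_i)\le q_B(u)+C\ell^{-2}\int w|u|^2\le(1+CB^{-1/4})q_B(u).
\]
Since $n(u)>0$, we also have $B\int|V||u|^2\le2B\int_\Omega|u|^2\le Cq_B(u)$. This proves the claim in one direction. The other direction is identical, once each piece meeting $\{t=0\}$ has been translated in $s$ to a fixed point of $\partial\Omega$.

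Apply the claim with $\Lambda=\alpha_0B$ and with $\Lambda=\min(\lambda(B),B)$, and use \eqref{upper}.
\end{proof}

Let $u$ be a ground state, with $B$ large. It is a weak solution of $-\nabla_{B\Fb}\cdot w\nabla_{B\Fb}u+\lambda(B)Vu=0$. From now on $\Jb=w\operatorname{Im}(\overline u\,\nabla_{B\Fb}u)$. Testing with $g^2u$ and with $igu$, where $g$ is real and Lipschitz, gives
\begin{equation}\label{linloc}
q_B(gu)-\lambda(B)n(gu)=\int w|\nabla g|^2|u|^2,\qquad\int\Jb\cdot\nabla g=0 .
\end{equation}
By \eqref{neumann}, Lemma~\ref{lem-lead} and $n(u)=1$,
\begin{equation}\label{mass}
a\int_{\On}|u|^2\le\int_\Omega|u|^2\le\int w|u|^2\le\frac{\alpha_0}{\Theta_0}+o(1)\le C .
\end{equation}

The usual Agmon estimates degenerate as $\alpha_0\to1$. The next lemma only needs $\lambda(B)$ to lie slightly below the Landau level.

\begin{lem}\label{lem-decay}
If $B$ is large and $\lambda(B)\le B-1/B$, then every ground state satisfies
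\[
\int wd^4|u|^2\le C\Big(\frac{\log B}B\Big)^2,\qquad\int wd^2|u|^2\le C\frac{\log B}B,\qquad\int d^2|\Jb|\le C\frac{\log B}{\sqrt B}.
\]
\end{lem}

\begin{proof}
The last two bounds follow from the first by the Cauchy--Schwarz inequality. Taking $g=d^2\mathbf 1_{\On}$ in \eqref{linloc}, and using \eqref{neumann} and \eqref{mass}, we find
\[
\frac B2\int_{\On}wd^4|u|^2\le4\int_{\On}wd^2|u|^2\le C\Big(\int_{\On}wd^4|u|^2\Big)^{1/2}.
\]
So $\On$ contributes $O(B^{-2})$.

Let $x_0\in\Omega$, and use polar coordinates $(r,\vartheta)$ and the symmetric gauge centred at $x_0$. For $r<d(x_0)$ we have $(-\Delta+iB\partial_\vartheta+B^2r^2/4)u=\lambda u$. The angular mean of $u$ is a regular solution of the radial equation. It therefore equals $u(x_0)U(r)$, where
\[
U=e^{-z/2}\sum_{l\ge0}\frac{\nu(\nu+1)\cdots(\nu+l-1)}{(l!)^2}z^l,\qquad z=\frac{Br^2}2,\qquad\nu=\frac{B-\lambda}{2B}\in\Big[\frac1{2B^2},\frac12\Big].
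\]
The $l$-th coefficient is at least $\nu/(l+1)!$, so $U\ge\nu e^{-z/2}(e^z-1)/z\ge c\nu e^{z/4}$. Integrate $|u(x_0)U|^2$ over the annulus $d(x_0)/2<r<d(x_0)$ and use \eqref{mass}. This gives
\[
d(x_0)^2|u(x_0)|^2\le CB^4e^{-Bd(x_0)^2/16}.
\]
The part of $\Omega$ where $Bd^2\ge96\log B$ thus contributes $O(B^{-2})$. On the rest of $\Omega$ we use \eqref{mass}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mono}}
Using a ground state $u$ at $B$ as a trial state at $B+\zeta$ gives
\begin{equation}\label{semi}
\lambda(B+\zeta)\le\lambda(B)+\zeta p+C\zeta^2,\qquad p=-2\int\Jb\cdot\Fb=O(\sqrt B).
\end{equation}
So $\lambda$ is locally Lipschitz for large $B$, and $\lambda'(B)=p$ wherever the derivative exists.

\emph{Step 1: below the Landau level.} Assume that $\lambda(B)\le B-1/B$. We show that
\begin{equation}\label{pbound}
p\ge\Theta_0-\tfrac12-o(1).
\end{equation}
By Lemma~\ref{lem-decay}, the current is $o(1)$ in $L^1$ away from $\partial\Omega$. In particular, \eqref{linloc} gives $\int\chi_j^2\Jb\cdot\nabla\varphi_j=-\int\varphi_j\Jb\cdot\nabla\chi_j^2=o(1)$. Then \eqref{gauge} yields
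\begin{equation}\label{split}
p=\sum_j\Big(-2\int\chi_j^2\,\Jb\cdot\Ab_0-\frac{2\Phi_j}{L_j}\int\chi_j^2\,\Jb\cdot\nabla s\Big)+o(1).
\end{equation}

We estimate both terms with one family of trial states. Suppose that $\zeta\Fb-\bb=\nabla\omega$ near $\operatorname{supp}\chi_j$, with $e^{i\omega}$ single-valued. The inequality $q_{B+\zeta}\ge\lambda(B+\zeta)n$, applied to $e^{i\omega}\chi_ju$ and combined with \eqref{linloc}, becomes
\begin{equation}\label{trial}
\big(\lambda(B+\zeta)-\lambda(B)\big)\,n(\chi_ju)\le-2\int\chi_j^2\,\Jb\cdot\bb+\int w\big(\chi_j^2|\bb|^2+|\nabla\chi_j|^2\big)|u|^2 .
\end{equation}
The term containing $\nabla\chi_j$ is $o(1)$, and $|n(\chi_ju)|\le C$ by \eqref{mass}.

First take $\bb=\zeta\Ab_0$, where $\zeta=B^{7/8}+O(1)$ is chosen so that $\zeta\Phi_j\in2\pi\mathbb Z$. This is admissible by \eqref{gauge}. Dividing \eqref{trial} by $\zeta$ and using Lemmas~\ref{lem-lead} and~\ref{lem-decay}, we obtain
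\begin{equation}\label{first}
-2\int\chi_j^2\,\Jb\cdot\Ab_0\ge\alpha_0\,n(\chi_ju)-CB^{-1/8}\log B .
\end{equation}

Next take $\zeta=0$ and $\bb=\pm(2\pi/L_j)\nabla s$. Since $|\nabla s|=1+O(d)$, \eqref{trial} gives
\[
\Big|\int\chi_j^2\,\Jb\cdot\nabla s\Big|\le\frac\pi{L_j}\int w\chi_j^2|u|^2+o(1).
\]
By the isoperimetric inequality \eqref{iso},
\begin{equation}\label{second}
\Big|\frac{2\Phi_j}{L_j}\int\chi_j^2\,\Jb\cdot\nabla s\Big|\le\frac12\int w\chi_j^2|u|^2+o(1).
\end{equation}

Finally, $\sum_jn(\chi_ju)\ge1-\int_\Omega(1-\sum_j\chi_j^2)|u|^2=1-o(1)$. Inserting \eqref{first} and \eqref{second} in \eqref{split}, and using \eqref{mass}, we get
\[
p\ge\alpha_0\Big(1-\frac1{2\Theta_0}\Big)-o(1).
\]
As $\alpha_0\ge\Theta_0>\frac12$, this proves \eqref{pbound}.

\emph{Step 2: the general case.} Fix $c_1\in(c_0,\Theta_0-\frac12)$ and put $\widetilde\lambda(B)=\min(\lambda(B),B-1/B)$. At almost every large $B$, either $\widetilde\lambda'=1+B^{-2}$, or $\widetilde\lambda'=\lambda'$ and Step~1 applies. Hence $\widetilde\lambda'\ge c_1$ almost everywhere for large $B$. By \eqref{upper}, $0\le\lambda-\widetilde\lambda\le2/B$. Taking $\zeta=B^{-1/2}$ in \eqref{semi} now gives
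\[
p\ge\frac{\widetilde\lambda(B+\zeta)-\widetilde\lambda(B)-2/B}{\zeta}-C\zeta\ge c_1-CB^{-1/2}\ge c_0
\]
for all large $B$.\qed

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Fix $c_0$ and $B_0$ as in Theorem~\ref{thm-mono}. For large $\kappa$, \eqref{upper} gives $\lambda<\kappa^2$ on $(0,B_0]$. On $[B_0,\infty)$ the function $\lambda$ is continuous, strictly increasing and unbounded. So $\lambda-\kappa^2$ has exactly one zero $B=\kappa H_{C_3}$, and it is negative precisely to the left of this zero. We conclude by \eqref{sign} and Lemma~\ref{lem-lead}.
\end{proof}

\section{The constant $m_*$}\label{sec-mstar}

In this section $a>0$ and $m>1$. The band function in Theorem~\ref{thm-mstar} is $\mu(\alpha_0,\cdot)$. If $\xi_0$ is a minimum point and $f$ is the corresponding positive $L^2$-normalized eigenfunction, the constants of \cite[Section~3.1]{FK} are
\begin{equation}\label{defC1}
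b_1=\mathfrak n(f),\qquad C_1=\int_\R w\,(t-\xi_0)^3f^2\,dt-\frac12\Big(1-\frac1m\Big)f(0)^2,\qquad\mathcal C_1=-\frac{C_1}{b_1}.
\end{equation}
By definition, $m_*$ is the infimum of those $m'>1$ such that, for all $m\ge m'$, the point $\xi_0$ is unique, positive and non-degenerate, $b_1>0$ and $C_1<0$.

\subsection{The solution in the normal metal}
For $\eta>0$ let $Y$ be a positive solution of $Y''=(x^2+\eta)Y$ that decays at $+\infty$. Put
\begin{equation}\label{ricc}
\gamma(x,\eta)=-\frac{Y'(x)}{Y(x)}>0,\qquad P(x,\eta)=\partial_x\gamma=\gamma^2-x^2-\eta .
\end{equation}

\begin{lem}\label{lem-P}
For $x>0$ and $\eta>0$,
\[
\frac x\gamma<P<1,\qquad P\le\frac x\gamma+\frac1{2\gamma^2},\qquad\partial_xP>0,\qquad-\frac1{2\gamma^2}\le\partial_\eta P\le0 .
\]
\end{lem}

\begin{proof}
Let $y(t)=Y(x+t)/Y(x)$. Integrate the identities $(Y'^2-(x^2+\eta)Y^2)'=-2xY^2$, $(Y\partial_\eta Y'-Y'\partial_\eta Y)'=Y^2$ and $(Y^2)'=-2\gamma Y^2$ from $x$ to $\infty$. This gives
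\[
P=2\int_0^\infty(x+t)y^2dt,\qquad\partial_\eta\gamma=\int_0^\infty y^2dt,\qquad1=2\int_0^\infty\gamma(x+t)y^2dt .
\]
The first formula shows that $P>0$, so $\gamma>x$ by \eqref{ricc}. By the third, $P$ is an average of $(x+t)/\gamma(x+t)$ over $t>0$. Hence $P<1$. It follows that $\gamma-xP>0$, so $x/\gamma$ is strictly increasing, and the same average gives $P>x/\gamma$. Thus $\partial_xP=2(\gamma P-x)>0$.

Since $0<\partial_x\gamma<1$, we have $(1-t^2)e^{-2\gamma t}\le y^2\le e^{-2\gamma t}$, with $\gamma=\gamma(x,\eta)$. Inserting these bounds in the formula for $P$ and in $\partial_\eta P=2\gamma\,\partial_\eta\gamma-1$ gives the remaining inequalities.
\end{proof}

\subsection{The minimum of the band function}

\begin{prop}\label{prop-band}
The band function has a unique minimum point $\xi_0$. It is positive and non-degenerate, and $b_1>0$. With $\eta=am\alpha_0$, $\sigma=\alpha_0+\eta$ and $P=P(\xi_0,\eta)$, we have
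\begin{gather}
(m^2-1)(\xi_0^2-\alpha_0)=\sigma-(m-1)P,\label{crit}\\
C_1=\frac{f(0)^2}{3m}\big(\sigma P-(m-1)\big).\label{C1}
\end{gather}
\end{prop}

\begin{proof}
As in \cite{DH}, and in \cite{AK} for magnetic steps, we show that every positive critical point is a non-degenerate minimum.

The eigenvalue $\mu$ is simple, hence smooth in $(\alpha,\xi,m)$. At $\alpha=\alpha(\xi)$, with $f$ the positive normalized eigenfunction,
\[
\partial_\alpha\mu=-\mathfrak n(f)=-\mathfrak q_\xi(f)/\alpha<0,\qquad\partial_\xi\mu=-2\int w\,(t-\xi)f^2 .
\]
So $b_1>0$, the function $\alpha(\cdot)$ is smooth, and $\mathfrak n(f)\alpha'(\xi)=\partial_\xi\mu$. Since $\alpha(\xi)\ge\mu^N(\xi)$, \eqref{alpha0} and \eqref{dG} show that $\alpha(\cdot)$ attains its infimum, and does so only at positive points. These points are exactly the zeros, and hence the minimum points, of $\mu(\alpha_0,\cdot)\ge0$. At each of them $\partial_\xi^2\mu=\mathfrak n(f)\alpha''$.

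Let $\xi>0$, $\alpha=\alpha(\xi)$, $\eta=am\alpha$ and $x=t-\xi$. Then $f''=(x^2+e)f$, where $e=-\alpha$ for $t>0$ and $e=\eta$ for $t<0$. For $t<0$, $f$ is a multiple of $Y(\xi-t)$. With $\gamma$ and $P$ evaluated at $(\xi,\eta)$, the transmission condition gives
\[
f'(0_-)=\gamma f(0),\qquad f'(0_+)=\gamma f(0)/m .
\]
The function $E=f'^2-(x^2+e)f^2$ satisfies $E'=-2xf^2$ on each half-line. Therefore
\begin{equation}\label{moments}
2\int_0^\infty xf^2\,dt=\Big(\frac{\gamma^2}{m^2}-\xi^2+\alpha\Big)f(0)^2,\qquad2\int_{-\infty}^0xf^2\,dt=-Pf(0)^2 .
\end{equation}
Using $\gamma^2=\xi^2+\eta+P$, we obtain
\begin{equation}\label{R}
\mathfrak n(f)\,\alpha'(\xi)=\frac{f(0)^2}{m^2}R,\qquad R=(m^2-1)\xi^2+(m-1)P(\xi,\eta)-m^2\alpha-\eta .
\end{equation}
At a critical point of $\alpha(\cdot)$, both $\alpha$ and $\eta$ have zero derivative, so
\[
\frac{dR}{d\xi}=2(m^2-1)\xi+(m-1)\partial_xP>0 .
\]
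Thus $\alpha''>0$ at every positive critical point, and there can be only one such point. The equation $R=0$ is \eqref{crit}.

To prove \eqref{C1} we use a moment identity of the type introduced in \cite{BS}. On each half-line, $W=x^2E-2xff'+f^2$ satisfies $W'=-(6x^3+4ex)f^2$. At $\xi=\xi_0$ we have $\int wxf^2=0$, that is, $E(0_+)=E(0_-)/m$. Hence
\[
\int w\,(6x^3+4ex)f^2\,dt=W(0_+)-\frac1mW(0_-)=\Big(1-\frac1m\Big)f(0)^2 .
\]
From $\int wxf^2=0$ and \eqref{moments} we get $\int wexf^2=-\sigma Pf(0)^2/(2m)$. So $6m\int wx^3f^2=(m-1+2\sigma P)f(0)^2$, and \eqref{C1} follows from \eqref{defC1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mstar}}
Fix $a$. By non-degeneracy, $\xi_0$ and $\alpha_0$ are smooth functions of $m>1$, and primes now denote derivatives in $m$. By \eqref{C1}, $C_1$ has the sign of $S-1$, where
\[
S(m)=\frac{\sigma P}{m-1}=\alpha_0\,\frac{1+am}{m-1}\,P(\xi_0,\eta).
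\]
Recall that $\frac12<\alpha_0<1$.

\emph{Step 1: $S$ takes the value $1$.} As $m\to1$, \eqref{crit} forces $\xi_0\to\infty$, while $\eta$ stays bounded. As $P>\xi_0(\xi_0^2+\eta+1)^{-1/2}$, we get $P\to1$ and $S\to\infty$. As $m\to\infty$, \eqref{crit} shows that $\xi_0$ is bounded, while $\gamma^2>\eta>am/2$. Lemma~\ref{lem-P} gives $P\to0$, so $S\to0$.

\emph{Step 2: $S'<0$ wherever $S=1$.} The variational definition shows that $\alpha_0$ is non-increasing in $m$ and that $m\alpha_0$ is non-decreasing. So
\[
\alpha_0'\le0,\qquad0\le\eta'\le\eta/m .
\]
The factor $\alpha_0(1+am)/(m-1)$ therefore has negative derivative. Since $\partial_xP>0$ and $\partial_\eta P\le0$, it suffices to show that $\xi_0'<0$. Differentiating $R=0$ in \eqref{R} gives
\[
-\big(2(m^2-1)\xi_0+(m-1)\partial_xP\big)\xi_0'=2m(\xi_0^2-\alpha_0)+P-m^2\alpha_0'-\eta'+(m-1)\eta'\partial_\eta P .
\]
By Lemma~\ref{lem-P}, it is enough to prove that
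\begin{equation}\label{goal}
2m(\xi_0^2-\alpha_0)+P-\frac\eta m>\frac{m-1}m\cdot\frac\eta{2\gamma^2}.
\end{equation}

When $S=1$ we have $\sigma=(m-1)/P$, and \eqref{crit} and \eqref{ricc} give
\begin{equation}\label{onZ}
\xi_0^2-\alpha_0=\frac{P^{-1}-P}{m+1}>0,\qquad\gamma^2>\sigma>m-1 .
\end{equation}
As $\eta<(m-1)/P$ and $P^{-1}-P\ge2(1-P)$, the left side of \eqref{goal} exceeds
\[
\frac{m-1}{m+1}\big(P^{-1}-P\big)+\frac1{mP}\ge\frac{m-1}m\Big(1-P+\frac1{m-1}\Big).
\]
For the right side, Lemma~\ref{lem-P} and $2\xi_0\gamma\le\xi_0^2+\gamma^2$ give
\[
P\le\frac{\xi_0^2+\gamma^2+1}{2\gamma^2}=1-\frac{\eta+P-1}{2\gamma^2}.
\]
Hence, by \eqref{onZ},
\[
\frac\eta{2\gamma^2}\le1-P+\frac{1-P}{2\gamma^2}<1-P+\frac1{m-1}.
\]
This proves \eqref{goal}.

So $S-1$ has exactly one zero, and is positive before it and negative after it. By Proposition~\ref{prop-band}, this zero is $m_*$.

\emph{Step 3: bounds on $m_*$.} Let $m=m_*$. Since $\xi_0^2>\alpha_0$ and $\sigma>\frac12$,
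\[
P^2>\frac{\xi_0^2}{\xi_0^2+\eta+1}>\frac{\alpha_0}{\sigma+1}>\frac{\alpha_0}{3\sigma}.
\]
Thus $(m-1)^2=\sigma^2P^2>\alpha_0^2(1+am)/3>(1+am)/12$, which gives the lower bound.

Suppose now that $m\ge3(1+a)$. Then $\sigma\le1+am\le(m-1)^2/3$, and \eqref{crit} gives $\xi_0^2\le4/3$. By Lemma~\ref{lem-P} and $\gamma^2>\sigma$,
\[
m-1=\sigma P\le\xi_0\sqrt\sigma+\tfrac12\le\tfrac23(m-1)+\tfrac12 .
\]
So $m\le5/2$, a contradiction.\qed

\begin{rem}
By \eqref{C1} and Step~1, $C_1=-(\frac13+o(1))f(0)^2$ as $m\to\infty$. This has the sign of the limit quoted in \cite[Section~3.1]{FK}, but not its $a$-dependent factor. That limit is not used here.
\end{rem}

\section{Asymptotics of the critical field}\label{sec-asym}

We now prove Theorem~\ref{thm-asym}. Constants in this section may depend on $a$ and $m$.

\subsection{The case $m>1$}
Since $\lambda(\kappa H_{C_3})=\kappa^2$, the expansion of $H_{C_3}$ follows from
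\begin{equation}\label{two}
\lambda(B)=\alpha_0B+b_1^{-1}\min_{\partial\Omega}(C_1k)\,\sqrt B+o(\sqrt B).
\end{equation}

\emph{Step 1: expansion of the form.} Put $\varepsilon=B^{-1/2}$. Write a function $\widetilde u$ supported in $\operatorname{supp}\chi_j$ as $\widetilde u=\varepsilon^{-1/2}e^{iB\varphi_j}v(s,\tau)$, with $\tau=t/\varepsilon$. Set
\[
\Xi=i\varepsilon\partial_s+\frac{\Phi_j}{\varepsilon L_j},\qquad T=\tau-\Xi .
\]
Suppose that $v$, $\partial_\tau v$ and $Tv$ stay bounded in $L^2$ after multiplication by any fixed power of $1+|\tau|$. Then \eqref{gauge} gives
\begin{align}
\frac{q_B(\widetilde u)}B-\alpha_0n(\widetilde u)&=\iint\Big(w|\partial_\tau v|^2+w\frac{|Tv-\frac12\varepsilon k\tau^2v|^2}{(1-\varepsilon k\tau)^2}+\alpha_0V|v|^2\Big)(1-\varepsilon k\tau)\,ds\,d\tau\notag\\
&=Q_0(v)+\varepsilon Q_1(v)+O(\varepsilon^2),\label{expand}
\end{align}
where
\begin{align*}
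Q_0(v)&=\iint\big(w|\partial_\tau v|^2+w|Tv|^2+\alpha_0V|v|^2\big)ds\,d\tau,\\
Q_1(v)&=\iint k\Big(w\tau\big(|Tv|^2-|\partial_\tau v|^2\big)-w\tau^2\operatorname{Re}(\overline v\,Tv)-\alpha_0V\tau|v|^2\Big)ds\,d\tau .
\end{align*}

Let $f$ be as in \eqref{defC1} and $x=\tau-\xi_0$. If the triple $(v,\partial_\tau v,Tv)$ is replaced by $g(s)(f,f',xf)$, then $Q_1$ becomes $C_1\int k|g|^2ds$. Indeed, testing the equation for $f$ with $\tau f$ shows that the $\tau$-integral equals
\[
\int w\big((2\tau x^2-\tau^2x)f^2+ff'\big)d\tau=\int w(x^3-\xi_0^2x)f^2d\tau-\frac12\Big(1-\frac1m\Big)f(0)^2=C_1 .
\]

\emph{Step 2: upper bound.} Let $g\neq0$ be smooth, real and supported in a short arc. Take $v=e^{i\beta s}g(s)f(\tau)$, with $\beta$ such that $\Xi e^{i\beta s}=\xi_0e^{i\beta s}$. Multiplication by $\chi_j$ causes only exponentially small errors. We find
\[
Q_0=O(\varepsilon^2),\qquad Q_1=C_1\int kg^2+O(\varepsilon^2),\qquad n(\widetilde u)=b_1\int g^2+O(\varepsilon).
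\]
Let $B\to\infty$, and then let the arc shrink to a minimum point of $C_1k$. This gives the upper bound in \eqref{two}.

\emph{Step 3: lower bound.} Let $u$ be a ground state. Since $\alpha_0<1$, \eqref{linloc} with the weight $d^l$, together with \eqref{bogo}, gives $cB\|d^lu\|^2\le C_l\|d^{l-1}u\|^2$ for $l\ge1$. By induction, and by \eqref{linloc} again,
\[
\|d^lu\|+\varepsilon\|d^l\nabla_{B\Fb}u\|\le C_l\,\varepsilon^l\qquad(l\ge0).
\]
So \eqref{expand} applies to the functions $v_j$ associated with $\chi_ju$, and \eqref{linloc} yields
\begin{equation}\label{sumQ}
\frac{\lambda(B)}B-\alpha_0=\sum_j\big(Q_0(v_j)+\varepsilon Q_1(v_j)\big)+O(\varepsilon^2).
\end{equation}
Fourier series in $s$ diagonalize $\Xi$, and they decompose $Q_0$ into the non-negative forms $\mathfrak r_\xi=\mathfrak q_\xi-\alpha_0\mathfrak n$. By Step~2 and \eqref{sumQ}, $0\le Q_0(v_j)\le C\varepsilon$.

We claim that for each $\delta>0$ there is $C_\delta$ such that, for all $\xi$ and all $\phi$ in the form domain,
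\begin{equation}\label{stab}
\big\|\big(\phi,\phi',(\tau-\xi)\phi\big)-\langle\phi,f\rangle(f,f',xf)\big\|^2\le\delta\|\phi\|^2+C_\delta\,\mathfrak r_\xi(\phi).
\end{equation}
The left side is always at most $C(\|\phi\|^2+\mathfrak r_\xi(\phi))$. So if the claim failed, there would be $\xi_l$ and normalized $\phi_l$ with $\mathfrak r_{\xi_l}(\phi_l)\to0$ and with left side larger than $\delta$. Now $\mu(\alpha_0,\xi)\ge\min(\mu^N(\xi)-\alpha_0,a\alpha_0)$ stays away from zero as $|\xi|\to\infty$. Proposition~\ref{prop-band} thus forces $\xi_l\to\xi_0$, and then $\mathfrak r_{\xi_0}(\phi_l)\to0$. Since $0$ is a simple isolated eigenvalue of $\mathfrak r_{\xi_0}$, it follows that $\phi_l-\langle\phi_l,f\rangle f\to0$ in the form norm. So the left side tends to zero, a contradiction.

Put $g_j(s)=\int v_jf\,d\tau$. Summing \eqref{stab} over the Fourier modes shows that
\[
(v_j,\partial_\tau v_j,Tv_j)-g_j\,(f,f',xf)\longrightarrow0\quad\text{in }L^2 .
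\]
All moments in $\tau$ are bounded, so this also holds with polynomial weights. Therefore
\[
Q_1(v_j)=C_1\int k|g_j|^2+o(1),\qquad1=n(u)=b_1\sum_j\int|g_j|^2+o(1).
\]
Dropping $Q_0\ge0$ in \eqref{sumQ} gives the lower bound in \eqref{two}. Comparison with the upper bound also gives
\[
\sum_j\int\Big(C_1k-\min_{\partial\Omega}(C_1k)\Big)|g_j|^2\,ds\longrightarrow0 .
\]
So the mass of $u$ outside any neighbourhood of the set of minimum points of $C_1k$ tends to zero. At $B=\kappa H_{C_3}$, the eigenfunctions of $\mu^{(1)}=0$ are the multiples of ground states. Theorem~\ref{thm-mstar} gives the sign of $C_1$, and assertion (1) is proved.

\subsection{The case $m\le1$}
Let $\lambda^D(B;U)$ be the lowest Dirichlet eigenvalue of $-\nabla_{B\Fb}^2$ in $U$. For $U$ smooth, bounded and simply connected, Helffer and Persson Sundqvist \cite{HS} proved that
\begin{equation}\label{HS}
\lim_{B\to\infty}B^{-1}\log\big(\lambda^D(B;U)-B\big)=-2\max\phi_U .
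\end{equation}

Let $\Omega_\delta$ be the $\delta$-neighbourhood of $\Omega$, with $\delta$ small and fixed. Choose smooth functions with $g_1^2+g_2^2=1$, $g_1\in C_0^\infty(\Omega_\delta)$ and $g_1=1$ on $\Omega$. Since $w\ge1$, the IMS formula and the Neumann bound in $\On$ give, for large $B$ and all $u$,
\[
q_B(u)\ge\lambda^D(B;\Omega_\delta)\|g_1u\|^2+\frac B2\|g_2u\|^2-C_\delta\int_{\On}|u|^2\ge\lambda^D(B;\Omega_\delta)\int_\Omega|u|^2 .
\]
Hence
\[
B<\lambda^D(B;\Omega_\delta)\le\lambda(B)\le\lambda^D(B;\Omega).
\]
As $\max\phi_{\Omega_\delta}\to\max\phi_\Omega$ when $\delta\to0$, \eqref{HS} shows that $B^{-1}\log(\lambda(B)-B)\to-2\max\phi_\Omega$. At $B=\kappa H_{C_3}\sim\kappa^2$ we have $\lambda(B)-B=\kappa(\kappa-H_{C_3})$. Assertion (2) follows.\qed

\appendix
\section{Hysteresis for small conductivity ratio}

When $m$ is very small, the metal can shield the superconductor from the applied field. We prove this by a local minimization argument in the spirit of \cite{KS}.

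\begin{prop}\label{prop-hyst}
Let $\Omega$ be simply connected, let $a>0$ and $H_1>0$, and let $\kappa^2$ exceed the lowest Dirichlet eigenvalue of $-\Delta$ in $\Omega$. There is $m_1>0$ such that $\cG$ has a non-trivial local minimizer whenever $m<m_1$ and $0<H\le H_1$.
\end{prop}

For large $\kappa$ we have $H_{C_3}\le2\kappa$ for all $m$, by Theorem~\ref{thm-sharp}. Taking $H_1>2\kappa$, we see that $\cN^{\rm sc}\neq\cN$ for small $m$.

\begin{proof}
We work in the gauge of Section~\ref{sec-sets}. The projection onto this gauge is continuous in $H^1\times H^1$, so local minimizers in this gauge are local minimizers of $\cG$. With $B=\kappa H$, $\cA=B\Ab$ and $\Phi(\cA)=\int_{\Ot}\curl\cA$, we have
\[
\cG=\mathcal E_m(\psi,\cA)-2B\Phi(\cA)+B^2|\Ot|,
\]
where
\[
\mathcal E_m(\psi,\cA)=\int_{\Ot}\Big(w|\nabla_\cA\psi|^2+\kappa^2V|\psi|^2+\frac{\kappa^2}2\mathbf 1_\Omega|\psi|^4+|\curl\cA|^2\Big)dx .
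\]

Let $e_0$ be the minimum of $\mathcal E_m(\varrho,0)$ over real $\varrho$ that are constant on the connected set $\On$. Let $e_D$ be the minimum over those that vanish on $\On$. Neither depends on $m$, and $e_D<0$ by the assumption on $\kappa$. A minimizer for $e_D$ can be taken with $0\le\varrho\le1$. It is a non-constant $H^1$ function, so it is not an indicator function, and
\[
\frac d{d\delta}\mathcal E_m(\varrho+\delta,0)\Big|_{\delta=0}=2\kappa^2\int_\Omega(\varrho^3-\varrho)<0 .
\]
Thus $e_0<e_D$. Fix $0<\delta<\min(e_D-e_0,\,4\pi^2/|\Ot|)$ and set $\mathcal U_m=\{\mathcal E_m\le e_0+\delta\}$. For $m\le1$ these sets are non-empty, weakly closed and uniformly bounded in $H^1\times H^1$.

We claim that $\sup_{\mathcal U_m}|\Phi|\to0$ as $m\to0$. Let $(\psi,\cA)$ be a weak limit of elements of $\mathcal U_{m_l}$, with $m_l\to0$. Then $\nabla_\cA\psi=0$ in $\On$, so $|\psi|$ is constant there. Lower semicontinuity and the diamagnetic inequality give
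\[
e_0+\|\curl\cA\|^2\le\mathcal E_1(|\psi|,0)+\|\curl\cA\|^2\le e_0+\delta<e_D .
\]
So the constant is non-zero, and $|\Phi(\cA)|\le(\delta|\Ot|)^{1/2}<2\pi$. The relation $\nabla\psi=i\cA\psi$ shows that $\psi\in H^2(\On)$. Integrating it along $\partial\Ot$ gives $\Phi(\cA)\in2\pi\mathbb Z$. Hence $\Phi(\cA)=0$, and the claim follows because $\Phi$ is weakly continuous.

Now minimize $\cG$ over $\mathcal U_m$. Comparison with a minimizer for $e_0$ shows that the resulting configuration satisfies
\[
\mathcal E_m\le e_0+2\kappa H_1\sup_{\mathcal U_m}|\Phi|<e_0+\delta
\]
for small $m$. It is therefore an interior point of $\mathcal U_m$, and so a local minimizer of $\cG$. It is non-trivial because $\mathcal E_m<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} {\sc A.A. Abrikosov.} On the magnetic properties of superconductors of the second group. {\it Soviet Phys. JETP} {\bf 5} 1174--1182 (1957).

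\bibitem{AK} {\sc W. Assaad, A. Kachmar.} Lowest energy band function for magnetic steps. arXiv:2012.13794.

\bibitem{BS} {\sc A. Bernoff, P. Sternberg.} Onset of superconductivity in decreasing fields for general domains. {\it J. Math. Phys.} {\bf 39} 1272--1284 (1998).

\bibitem{CDG} {\sc S.J. Chapman, Q. Du, M.D. Gunzburger.} A Ginzburg--Landau type model of superconducting/normal junctions including Josephson junctions. {\it European J. Appl. Math.} {\bf 6} 97--114 (1995).

\bibitem{DH} {\sc M. Dauge, B. Helffer.} Eigenvalues variation I. Neumann problem for Sturm--Liouville operators. {\it J. Differential Equations} {\bf 104} 243--262 (1993).

\bibitem{FLRV} {\sc R. Fahs, L. Le Treust, N. Raymond, S. V\~u Ng\d{o}c.} Boundary states of the Robin magnetic Laplacian. arXiv:2308.16817.

\bibitem{FH06} {\sc S. Fournais, B. Helffer.} On the third critical field in Ginzburg--Landau theory. {\it Comm. Math. Phys.} {\bf 266} 153--196 (2006).

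\bibitem{FH07} {\sc S. Fournais, B. Helffer.} Strong diamagnetism for general domains and applications. {\it Ann. Inst. Fourier} {\bf 57} 2389--2400 (2007).

\bibitem{FH10} {\sc S. Fournais, B. Helffer.} {\it Spectral Methods in Surface Superconductivity.} Birkh\"auser, 2010.

\bibitem{FK} {\sc S. Fournais, A. Kachmar.} On the transition to the normal phase for superconductors surrounded by normal conductors. arXiv:0812.3580.

\bibitem{FP} {\sc S. Fournais, M. Persson Sundqvist.} Lack of diamagnetism and the Little--Parks effect. {\it Comm. Math. Phys.} {\bf 337} 191--224 (2015).

\bibitem{Gi} {\sc T. Giorgi.} Superconductors surrounded by normal materials. {\it Proc. Roy. Soc. Edinburgh} {\bf 135A} 331--356 (2005).

\bibitem{GJ} {\sc T. Giorgi, H. Jadallah.} The onset of superconductivity at a superconducting/normal interface. {\it European J. Appl. Math.} {\bf 17} 633--650 (2006).

\bibitem{HM} {\sc B. Helffer, A. Morame.} Magnetic bottles in connection with superconductivity. {\it J. Funct. Anal.} {\bf 185} 604--680 (2001).

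\bibitem{HS} {\sc B. Helffer, M. Persson Sundqvist.} On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator. {\it J. Math. Anal. Appl.} {\bf 449} 138--153 (2017).

\bibitem{Ka} {\sc A. Kachmar.} On the stability of normal states for a generalized Ginzburg--Landau model. {\it Asymptot. Anal.} {\bf 55} 145--201 (2007).

\bibitem{KS} {\sc R.V. Kohn, P. Sternberg.} Local minimisers and singular perturbations. {\it Proc. Roy. Soc. Edinburgh} {\bf 111A} 69--84 (1989).

\bibitem{LS} {\sc C. L\'ena, M. Sundqvist.} Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk. arXiv:2609.08774.

\end{thebibliography}
\end{document}
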